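\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\ONE{\mathbb{I}}
\def\CC{\mathbb{C}}
\def\Tr{\operatorname{Tr}}
\def\pol{\operatorname{pol}}
\def\ran{\operatorname{ran}}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{Robust method for finding decoherence-free subsystems without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm that finds the decoherence-free subsystems (DFS's) of noise operators that are known, or are symmetric, only up to an error $\epsilon$. In dimension $n$ it uses polynomially many operations, and returns an exact Wedderburn form for operators within $n^{O(\log\log n)}\epsilon$ of the input. Up to a small rotation, this single form contains the commutant of every set of operators within $\epsilon$ of the input. No spectral gap or other condition on the input is assumed. The result extends the algorithm of Wang, Byrd, and Jacobs [Phys. Rev. A {\bf 87}, 012338 (2013)], which requires exact symmetry. As an application, for any unital channel and any logical dimension, we find an approximate DFS whose infidelity is within a factor $n^{O(1)}$ of the global minimum.
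\end{abstract}

\maketitle

\section{Introduction}

Quantum information has to be shielded from its environment. Error correction and dynamical decoupling do this by active control. A decoherence-free subspace or subsystem (DFS) does it passively, by storing the information in degrees of freedom on which the noise does not act~\cite{Zanardi,Lidar,KLV}. Such degrees of freedom come from symmetries of the noise, and in a real device these are never exact.

Exact symmetries are described by the Wedderburn decomposition of the $*$-algebra generated by the noise operators. Wang, Byrd, and Jacobs~\cite{WBJ}, building on~\cite{Holbrook,Murota}, compute this decomposition with probability one from two random elements of the algebra. Other exact methods are given in~\cite{Babai,ChoiKribs,Knill,Guan}, and the last three also treat non-unital channels. However, an arbitrarily small perturbation can turn the noise algebra into the full matrix algebra, and an exact method then reports no DFS. For this situation~\cite{WBJ,WBJ2} propose local optimization of the encoding. That search has no global guarantee, and the starting point suggested in~\cite{WBJ} requires a nearby symmetric channel to be known already.

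Approximate symmetry has also been studied in numerical analysis and operator algebras. Maehara and Murota~\cite{Maehara} block-diagonalize inexact matrices using the near-solutions of the commutation equations, with errors controlled by the eigenvalue separations of the near-solution that is chosen. Kitaev~\cite{Kitaev}, and Li, Lin, and Ragone~\cite{LLR}, extract an exact algebra from an almost idempotent channel. Alekseev, Liu, and Thom~\cite{ALT}, and Wang and Zhi~\cite{WangZhi}, recover an algebra from an approximate commutant under a spectral gap estimate. These last four works obtain constants independent of the ambient dimension, but all need slow modes to be separated from fast ones. Such a separation can be absent over an exponentially wide range of scales. For example, the nonzero singular values of the commutator with $\diag(2,4,\dots,2^n)$ have no gap of ratio greater than two. Xu, Renou, and Klep~\cite{XRK} round almost commuting sets of generators to commuting ones, with constants that depend on how efficiently the generators produce their algebra. Ioana~\cite{Ioana} showed that dimension-independent rounding is impossible in general, in the normalized Hilbert--Schmidt norm.

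In this work we remove the conditions on the input. For arbitrary noise operators and any tolerance $\epsilon$, we compute one Wedderburn form that captures all symmetries present within that tolerance, at the price of moving the operators by $n^{O(\log\log n)}\epsilon$. If a single subsystem is wanted, the price is polynomial, and we obtain an approximation guarantee for the optimization problem posed in~\cite{WBJ}. We know of no earlier unconditional result with subexponential loss for either problem. The exponents in our bounds are large, and we claim no advantage in speed when the data are exact.

Section~\ref{sec:model} sets up the problem and states the main theorem. Section~\ref{sec:algorithm} presents the algorithm and proves that it works. In Section~\ref{sec:application} we apply it to the DFS structure of an imperfectly known channel, and then to the search for an approximate DFS.

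\section{Algebraic Structure of Approximately Symmetric Noise}\label{sec:model}

\subsection{Noise Operators and Approximate Commutation}

Consider a channel $\E(\rho)=\sum_k K_k\rho K_k^\dag$ on $\CC^n$, with $n\ge2$. Write $K_k=A_{2k-1}+iA_{2k}$ with Hermitian $A_1,\dots,A_p$. These matrices and $\ONE$ generate the noise algebra $\A$, whose commutant is denoted $\A'$. We call any finite list of Hermitian matrices a \emph{family}.

Let $\|\cdot\|$ be the operator norm and $\|\cdot\|_2$ the Frobenius norm. Distances to subalgebras are measured in $\|\cdot\|_2$, and $\pi_\N$ is the orthogonal projection onto a subalgebra $\N$. For a list of matrices, put $|A|=(\sum_k\|A_k\|_2^2)^{1/2}$. If $T$ maps a space carrying a family $a$ to a space carrying a family $A$ of the same length, define
\begin{align*}
\ell_{A,a}(T)=\Big(\sum_k\|A_kT-Ta_k\|_2^2\Big)^{1/2},\qquad \ell_A=\ell_{A,A}.
\end{align*}
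For two families on the same space, define
\begin{align*}
\gamma(A,Y)=\Big(\sum_{k,l}\|[A_k,Y_l]\|_2^2\Big)^{1/2}.
\end{align*}
The map $L_A(X)=\sum_k[A_k,[A_k,X]]$ satisfies $\langle X,L_AX\rangle=\ell_A(X)^2$ in the Hilbert--Schmidt inner product. It has kernel $\A'$ and an orthonormal basis of Hermitian eigenvectors.

For a projection $P$, let $\iota_P$ be an isometry onto its range. For an injective $T$, let $\pol(T)=T(T^\dag T)^{-1/2}$. We will use the following standard facts, omitting subscripts that are determined by the spaces involved.

\begin{lemma}\label{lem:tools}
(a) $\ell(T^\dag)=\ell(T)$ and $\ell(ST)\le\ell(S)\|T\|+\|S\|\ell(T)$.\\
(b) If $X$ is Hermitian and $f$ is $c$-Lipschitz on its spectrum, then $\ell_A(f(X))\le c\,\ell_A(X)$.\\
(c) If $T^\dag T\ge\sigma^2\ONE$ with $\sigma>0$, then $\ell(\pol T)\le\ell(T)/\sigma$.\\
(d) If $V$ is an isometry, then $|V^\dag AV-a|\le\ell_{A,a}(V)$. For $a=V^\dag AV$ we have $\ell_{A,a}(V)\le\ell_A(VV^\dag)$.
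\end{lemma}
\begin{proof}
Part (a) follows by taking adjoints and from the product rule. For (b), in an eigenbasis of $X$ the entries of $[A_k,f(X)]$ are $(f(x_j)-f(x_i))(A_k)_{ij}$. For (c), apply (b) to the family $A\oplus a$, the matrix $\big(\begin{smallmatrix}0&T\\T^\dag&0\end{smallmatrix}\big)$, and the sign function, which is $1/\sigma$-Lipschitz on $\{0\}\cup\{|x|\ge\sigma\}$. For (d), use $V^\dag AV-a=V^\dag(AV-Va)$ and $AV-VV^\dag AV=[A,VV^\dag]V$.
\end{proof}

Let $\M_d$ be the algebra of $d\times d$ matrices and $\{\tau_b\}$ an orthonormal Hermitian basis of it. A Hermitian $G$ on $\CC^d\otimes\CC^m$ expands as $G=\sum_b\tau_b\otimes g_b$. We call the family $g$ the \emph{slices} of $G$ on the second factor. By orthonormality,
\begin{align}\label{eqn:slices}
|g|=\|G\|_2,\qquad \gamma(g,y)=\ell_{\ONE\otimes y}(G)
\end{align}
for every family $y$ on $\CC^m$. Slices on the first factor are defined in the same way.

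\subsection{Robust Wedderburn Decomposition}

By a \emph{frame} we mean a unitary $U:\bigoplus_i\CC^{n_i}\otimes\CC^{m_i}\to\CC^n$. A frame determines two algebras, each the commutant of the other:
\begin{align*}
\A_U=U\Big(\bigoplus_i\M_{n_i}\otimes\ONE_{m_i}\Big)U^\dag,\qquad
\B_U=U\Big(\bigoplus_i\ONE_{n_i}\otimes\M_{m_i}\Big)U^\dag .
\end{align*}
Wedderburn's theorem says that every $*$-subalgebra of $\M_n$ containing $\ONE$ equals $\A_U$ for some frame. If the noise operators lie in $\A_U$, every factor $\CC^{m_i}$ is a DFS. The algorithm of~\cite{WBJ} finds a frame with $\A_U=\A$. Our main result is the following robust version.

\begin{theorem}\label{thm:main}
(Robust Wedderburn decomposition) There are a function $D(n)=n^{O(\log\log n)}$ and a deterministic algorithm with the following property. Given a family $A=(A_1,\dots,A_p)$ on $\CC^n$, $\epsilon>0$, and $0<\eta\le1$, the algorithm returns a frame $U$ and a family $\tilde A$ in $\A_U$ such that:\\
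(i) $|A-\tilde A|\le D(n)\,\epsilon/\eta$.\\
(ii) Every matrix $X$ satisfies $\dist(X,\B_U)\le\frac{\eta}{30n}\big(\ell_A(X)/\epsilon+\|X\|\big)$.\\
(iii) For every family $A^\circ$ with $|A-A^\circ|\le\epsilon$, there is a unitary $W$ with $\|W-\ONE\|\le\eta$ such that the commutant $\C$ of $A^\circ$ satisfies $W\C W^\dag\subseteq\B_U$.\\
The number of operations is polynomial in $n$ and $p$, with a bound independent of $\epsilon$ and $\eta$.
\end{theorem}

As in~\cite{WBJ}, we assume exact arithmetic and exact diagonalization of Hermitian matrices. Property (i) says that the subsystems found are nearly noiseless, and (iii) says that none has been missed. Even the existence of such a frame needs proof, since the commutants of two very close families can together generate all of $\M_n$.

The factor $D(n)$ must grow at least polynomially. Take the single matrix $A=\diag(1,\dots,n)$, with $\epsilon=1$ and $\eta=1/2$. Replacing entries $j$ and $j+1$ by their mean gives an admissible $A^\circ$. By (iii), $\tilde A$ then has unit eigenvectors with a common eigenvalue within $1/2$ of the basis vectors $|j\rangle$ and $|j+1\rangle$. Two unit vectors within $1/2$ of the same vector are not orthogonal, so this eigenvalue is the same for all $j$. Property (iii) also gives a whole eigenbasis of $\tilde A$ within $1/2$ of the standard basis. Hence $\tilde A$ is scalar, and $|A-\tilde A|^2\ge n(n^2-1)/12$.

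\section{Algorithm to Obtain the Robust Decomposition}\label{sec:algorithm}

We turn the approximate symmetries of $A$ into a second family $Y$, and then perturb $A$ and $Y$ until they commute exactly.

\begin{algorithm}
(Robust Wedderburn decomposition) Let $A$ be a family on $\CC^n$.\\
\textbf{Step 1:} Diagonalize $L_A$, and weight its eigenvectors to form a family $Y$ that almost commutes with $A$.\\
\textbf{Step 2:} Cover $\CC^n$ by possibly overlapping subspaces $\CC^d\otimes\CC^m$, in which $A$ acts approximately on the first factor and $Y$ on the second.\\
\textbf{Step 3:} Split $\CC^n$ into orthogonal blocks, each of which embeds in one of these subspaces.\\
\textbf{Step 4:} For each block, run Steps 2--4 on the smaller of the two factors, and use the result to construct a frame for the block.
\end{algorithm}

We analyze Steps 2--4 first and return to Step 1 at the end. Throughout, $x\lesssim y$ means $x\le n^Cy$ for an absolute constant $C$.

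In the exact method, the key fact is that every element of an algebra compresses to a scalar on each eigenspace of a generic element~\cite{Murota,WBJ}. We need a quantitative replacement for genericity. The conclusion below is an approximate form of the Knill--Laflamme condition~\cite{KL}, and was suggested by the dark subspaces of repeated measurements~\cite{MK}. Cutting a spectrum at its gaps is a classical device for almost commuting matrices~\cite{PS}. What is new is the choice of the matrix to be cut.

\begin{lemma}\label{lem:flat}
Given a family $Z=(Z_1,\dots,Z_N)$ on $\CC^n$ and $0<\zeta\le1$, one can compute orthogonal projections $P_i$ with $\sum_iP_i=\ONE$ such that:\\
(a) the spectrum of each compression $\iota_{P_i}^\dag Z_j\iota_{P_i}$ has diameter at most $\zeta$;\\
(b) $\ell_A(P_i)\le36n^8\zeta^{-2}|Z|\,\gamma(A,Z)$ for every family $A$.\\
The number of operations is polynomial in $n$, $N$, $|Z|$, and $1/\zeta$.
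\end{lemma}
\begin{proof}
For a Hermitian $X$ with eigenvalues $x_1\ge\dots\ge x_n$, let $F(X)=\sum_r(n-r)x_r$. Ky Fan's principle~\cite{Fan} says that $x_1+\dots+x_k$ is the maximum of $\sum_{r\le k}\langle v_r|X|v_r\rangle$ over orthonormal vectors. Summing over $k<n$ gives
\begin{align}\label{eqn:fan}
F(X)\ge\sum_r(n-r)\langle v_r|X|v_r\rangle
\end{align}
for every orthonormal basis. Put $s=6n^3/\zeta$, and for $t\in\mathbb Z^N$ define
\begin{align*}
X(t)=s\sum_jt_jZ_j,\qquad \Phi(t)=F(X(t))-\|t\|^2,
\end{align*}
where $\|t\|$ is the Euclidean norm. Starting at $t=0$, change one coordinate by $\pm1$ as long as some such move increases $\Phi$ by at least $1$. At every stage,
\begin{align*}
0\le\Phi(t)\le n^2s|Z|\,\|t\|-\|t\|^2 .
\end{align*}
Thus $\|t\|\le n^2s|Z|$, and the search stops after at most $(n^2s|Z|)^2$ moves.

Let $X=X(t)$ at the final point. Cut its spectrum at every gap longer than $1$, and let $P_i$ be the spectral projections of the resulting clusters. The indicator function of a cluster is $1$-Lipschitz on the spectrum. So $\ell_A(P_i)\le\ell_A(X)\le s\|t\|\gamma(A,Z)$, which proves (b).

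For (a), fix $i$ and $j$, and let $z_1\ge\dots\ge z_h$ be the eigenvalues of the compression. In an ordered eigenbasis of $X$, replace the $h$ vectors of cluster $i$ by the eigenvectors of the compression. The cluster has width less than $n$, so in any order this changes the right side of (\ref{eqn:fan}) for $X$ by at most $n^3$. Now apply (\ref{eqn:fan}) to $X+sZ_j$ with the new vectors in decreasing order of $z_u$, and to $X-sZ_j$ with them in increasing order. The terms in $Z_j$ from outside the cluster cancel, leaving
\begin{align*}
F(X+sZ_j)+F(X-sZ_j)-2F(X)\ge s\sum_{u=1}^h(h+1-2u)z_u-2n^3\ge s(z_1-z_h)-2n^3,
\end{align*}
because the sum equals $\sum_{u<v}(z_u-z_v)$. Neither move in coordinate $j$ increases $\Phi$ by $1$, and the second difference of $\|t\|^2$ is $2$. The left side is therefore less than $4$, and $z_1-z_h\le(2n^3+4)/s\le\zeta$.
\end{proof}

The next theorem implements Step 2. Its proof smooths matrices with the resolvent of $L_Y$, a familiar tool in operator algebras (see, e.g., \cite{Peterson}).

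\begin{theorem}\label{thm:cover}
From a family $Y$ on $\CC^n$ one can compute, in polynomially many operations, at most $n^2$ isometries $V_i:\CC^{d_i}\otimes\CC^{m_i}\to\CC^n$ and families $y^{(i)}$ on $\CC^{m_i}$ such that
\begin{align}\label{eqn:cover}
\sum_iV_iV_i^\dag\ge\frac{\ONE}{2n^2},\qquad \ell_{Y,\ONE\otimes y^{(i)}}(V_i)\lesssim1 .
\end{align}
Moreover, for any family $A$ on $\CC^n$ one can compute families $a^{(i)}$ on $\CC^{d_i}$ with
\begin{align}\label{eqn:coverA}
\ell_{A,a^{(i)}\otimes\ONE}(V_i)\lesssim\gamma(A,Y).
\end{align}
\end{theorem}
\begin{proof}
Write $\gamma=\gamma(A,Y)$. The map $-L_Y(X)=\sum_l(2Y_lXY_l-Y_l^2X-XY_l^2)$ is a Lindblad generator. Hence
\begin{align*}
\Psi=(1+L_Y)^{-1}=\int_0^\infty e^{-t}e^{-tL_Y}\,dt
\end{align*}
is unital and completely positive. In the expansion $\Psi(X)=\sum_{b,c}\chi_{bc}\tau_bX\tau_c$, the matrix $\chi$ is therefore positive semidefinite, and it is real because $\Psi$ is self-adjoint. Diagonalizing $\chi$ gives a family $R=(R_1,\dots,R_{n^2})$ with
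\begin{align*}
\Psi(X)=\sum_jR_jXR_j,\qquad \sum_jR_j^2=\ONE,\qquad \Tr R_jR_k=\nu_j\delta_{jk}.
\end{align*}
We have $\ell_R(X)^2=2\langle X,(1-\Psi)X\rangle\le2\ell_Y(X)^2$, and $\lambda/(1+\lambda)^2\le1/4$ for $\lambda\ge0$. It follows that
\begin{align}\label{eqn:smooth}
\gamma(A,R)\le\sqrt2\,\gamma,\qquad \ell_Y(\Psi(X))\le\tfrac12\|X\|_2 .
\end{align}

\emph{Separating the two families.} For each standard basis vector $e$, define $T_e:\CC^n\otimes\CC^n\to\CC^n$ by
\begin{align*}
T_e(\psi\otimes u)=\Psi(|\psi\rangle\langle e|)\,u=\sum_j\langle e|R_j|u\rangle\,R_j\psi .
\end{align*}
This is the product of the block row $(R_j)_j$ and the block column $(\ONE\otimes\langle e|R_j)_j$. Both are contractions, since $\sum_jR_j^2=\ONE$ and $\Psi(|e\rangle\langle e|)\le\ONE$. Thus $\|T_e\|\le1$.

The operator $A_kT_e-T_e(A_k\otimes\ONE)$ is the row $([A_k,R_j])_j$ times the same column. The operator $Y_lT_e-T_e(\ONE\otimes Y_l)$ sends $\psi\otimes u$ to $[Y_l,\Psi(|\psi\rangle\langle e|)]u$. Applying (\ref{eqn:smooth}), and summing over a product basis in the second case, we get
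\begin{align}\label{eqn:T}
\ell_{A,A\otimes\ONE}(T_e)\le\sqrt2\,\gamma,\qquad \ell_{Y,\ONE\otimes Y}(T_e)\le\tfrac12\sqrt n .
\end{align}
Furthermore,
\begin{align}\label{eqn:onto}
\sum_eT_eT_e^\dag=\sum_{j,k}\Tr(R_jR_k)\,R_jR_k=\sum_j\nu_jR_j^2\ge\frac{\ONE}{n^2}.
\end{align}
To see the inequality, let $v$ be a unit vector. The $n^2$ numbers $q_j=\|R_jv\|^2$ sum to one and satisfy $q_j\le\nu_j$, so $\sum_j\nu_jq_j\ge\sum_jq_j^2\ge n^{-2}$.

\emph{Cutting the first factor.} Let $Z$ consist of the slices of all the $T_e^\dag T_e$ on the first factor. Each $T_e^\dag T_e$ is a contraction of rank at most $n$, so $|Z|\le n$. By (\ref{eqn:slices}) and (\ref{eqn:T}), $\gamma(A,Z)\le\sqrt{8n}\,\gamma$. Put $\sigma=1/(6n^4)$ and apply Lemma~\ref{lem:flat} with $\zeta=\sigma/(2n^2)$. Each resulting projection $P$ has $\ell_A(P)\lesssim\gamma$.

Fix a pair $(e,P)$, let $d$ be the rank of $P$, and define
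\begin{align*}
S=T_e(\iota_P\otimes\ONE),\qquad M=\tfrac1d\Tr_1(S^\dag S).
\end{align*}
Each of the $n^2$ slices of $S^\dag S$ on the first factor is within $\zeta$ of its normalized trace times $\ONE$. Using also $\|\Tr_1X\|_2\le\sqrt d\,\|X\|_2$ and (\ref{eqn:T}), we obtain
\begin{align}\label{eqn:M}
\|S^\dag S-\ONE\otimes M\|\le\sigma/2,\qquad \ell_Y(M)\le\sqrt n .
\end{align}

\emph{Cutting the second factor.} The interval $[\sigma,2\sigma]$ contains an open subinterval of length $\sigma/(n+1)$ with no eigenvalue of $M$. Let $P'$ be the spectral projection of $M$ above this subinterval. By Lemma~\ref{lem:tools}(b), $\ell_Y(P')\lesssim1$. If $P'\ne0$, output
\begin{align*}
V=\pol(S'),\qquad S'=T_e(\iota_P\otimes\iota_{P'}),\qquad a=\iota_P^\dag A\iota_P,\qquad y=\iota_{P'}^\dag Y\iota_{P'} .
\end{align*}
By (\ref{eqn:M}), $S'^\dag S'\ge(\sigma/2)\ONE$. By (\ref{eqn:T}) and Lemma~\ref{lem:tools}(a,d),
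\begin{align*}
\ell_{A,a\otimes\ONE}(S')\le\sqrt2\,\gamma+\sqrt n\,\ell_A(P)\lesssim\gamma,\qquad
\ell_{Y,\ONE\otimes y}(S')\le\tfrac12\sqrt n+\sqrt n\,\ell_Y(P')\lesssim1 .
\end{align*}
Lemma~\ref{lem:tools}(c) transfers both bounds to $V$.

It remains to check the covering. We have $S'S'^\dag\le VV^\dag$, since $S'$ is a contraction with the same range as $V$. By (\ref{eqn:M}), $\|S(\ONE\otimes(\ONE-P'))\|^2\le3\sigma$. Hence $SS^\dag\le VV^\dag+3\sigma\ONE$, where $V=0$ if $P'=0$. Summing over the at most $n^2$ pairs $(e,P)$ and using (\ref{eqn:onto}) gives $\sum VV^\dag\ge(n^{-2}-3\sigma n^2)\ONE=\ONE/(2n^2)$.
\end{proof}

The subspaces in Theorem~\ref{thm:cover} overlap, so they do not yet form a frame. Removing them one at a time could multiply the error by a polynomial factor at each of $n$ stages. Steps 3 and 4 avoid this by using $d_im_i\le n$: one factor always has dimension at most $\sqrt n$, and it is enough to solve the problem on that factor.

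\begin{theorem}\label{thm:commute}
There is a function $\Lambda(n)=n^{O(\log\log n)}$ with the following property. Given families $A,Y$ on $\CC^n$ and $\alpha,\beta>0$ with $\gamma(A,Y)\le\alpha\beta$, one can compute in polynomially many operations a frame $U$, a family $\tilde A$ in $\A_U$, and a family $\tilde Y$ in $\B_U$ such that
\begin{align*}
|A-\tilde A|\le\Lambda(n)\,\alpha,\qquad |Y-\tilde Y|\le\Lambda(n)\,\beta .
\end{align*}
\end{theorem}
\begin{proof}
We use induction on the dimension, with the nondecreasing function defined by
\begin{align}\label{eqn:rec}
\Lambda(1)=1,\qquad \Lambda(n)=n^c\,\Lambda(\lfloor\sqrt n\rfloor)^2,
\end{align}
where $c$ is an absolute constant fixed below. This recursion gives $\Lambda(n)\le n^{c(1+\log_2\log_2n)}$ for $n\ge2$. Dimension one is trivial. For $n\ge2$, rescale the families so that $\alpha=\beta=1$.

\emph{Step 3.} Take the isometries of Theorem~\ref{thm:cover} and put $\Pi_i=V_iV_i^\dag$. Then $\ell_A(\Pi_i)\lesssim1$ and $\ell_Y(\Pi_i)\lesssim1$. Apply Lemma~\ref{lem:flat} to the family $(\Pi_i)$ with $\zeta=1/(4n^4)$. The resulting projections $Q$ satisfy $\ell_A(Q)\lesssim1$ and $\ell_Y(Q)\lesssim1$. Deleting the blocks of $A$ and $Y$ between different $Q$'s therefore changes each family by $\lesssim1$. It remains to treat the compressions $A^Q=\iota_Q^\dag A\iota_Q$ and $Y^Q=\iota_Q^\dag Y\iota_Q$ for each $Q$.

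By (\ref{eqn:cover}), for some $i$ the matrix $\iota_Q^\dag\Pi_i\iota_Q$ has an eigenvalue at least $1/(2n^4)$. By the choice of $\zeta$, all its eigenvalues are then at least $1/(4n^4)$. Fix this $i$ and drop it from the notation. By Lemma~\ref{lem:tools}, the isometry $W=\pol(V^\dag\iota_Q)$ into $\CC^d\otimes\CC^m$ satisfies
\begin{align}\label{eqn:W}
\ell_{a\otimes\ONE,A^Q}(W)\le\xi,\qquad \ell_{\ONE\otimes y,Y^Q}(W)\le\xi ,
\end{align}
where $\xi$ is a fixed power of $n$ that does not depend on $c$.

\emph{Step 4.} Both (\ref{eqn:W}) and the theorem are symmetric under exchanging the two families together with the two tensor factors. Since $dm\le n$, we may therefore assume $m\le\sqrt n$.

Let $G=WW^\dag$, and let $g$ be its slices on $\CC^m$. By (\ref{eqn:W}) and (\ref{eqn:slices}), we have $\ell_{a\otimes\ONE}(G)\le2\xi$ and $\gamma(g,y)\le2\xi$. Apply the induction hypothesis to $(g,y)$ with parameters $1/(4\Lambda(m))$ and $8\xi\Lambda(m)$. It gives a frame $U_0$ of $\CC^m$ and a family $\tilde y$ commuting with $\N=\A_{U_0}$, such that
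\begin{align*}
|g-\pi_\N(g)|\le\tfrac14,\qquad |y-\tilde y|\le8\xi\Lambda(m)^2 .
\end{align*}

Set $G_1=(\mathrm{id}\otimes\pi_\N)(G)$. This matrix is Hermitian, and $\|G_1-G\|\le1/4$. The map $\mathrm{id}\otimes\pi_\N$ is an orthogonal projection that commutes with each map $[a_k\otimes\ONE,\,\cdot\,]$, so $\ell_{a\otimes\ONE}(G_1)\le2\xi$. The spectrum of $G_1$ lies within $1/4$ of $\{0,1\}$. Its spectral projection $G_2$ above $1/2$ thus satisfies
\begin{align*}
G_2\in\M_d\otimes\N,\qquad \|G_2-G\|\le\tfrac12,\qquad \ell_{a\otimes\ONE}(G_2)\le4\xi,\qquad \ell_{\ONE\otimes\tilde y}(G_2)=0 .
\end{align*}
In particular $G_2$ and $G$ have equal rank, and all singular values of $G_2W$ are at least $1/2$. So $W_2=\pol(G_2W)$ is an isometry onto $\ran G_2$. Define
\begin{align*}
\tilde A^Q=W_2^\dag(a\otimes\ONE)W_2,\qquad \tilde Y^Q=W_2^\dag(\ONE\otimes\tilde y)W_2 .
\end{align*}
Parts (d), (c), and (a) of Lemma~\ref{lem:tools} give
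\begin{align}\label{eqn:errors}
|A^Q-\tilde A^Q|\le2(4\xi+\xi),\qquad
|Y^Q-\tilde Y^Q|\le2\,\ell_{\ONE\otimes\tilde y,Y^Q}(W)\le2\xi+16\sqrt n\,\xi\Lambda(m)^2 .
\end{align}

We can now read off a frame for the block. In the frame $U_0$ we have $\N=\bigoplus_s\M_{u_s}\otimes\ONE_{v_s}$. Hence $G_2=\bigoplus_sG^{(s)}\otimes\ONE_{v_s}$ for projections $G^{(s)}$ on $\CC^d\otimes\CC^{u_s}$, and
\begin{align}\label{eqn:frame}
\ran G_2=\bigoplus_s\ran G^{(s)}\otimes\CC^{v_s}.
\end{align}
The compressions of $a_k\otimes\ONE$ and $\ONE\otimes\tilde y_l$ preserve each summand, and act on its first and second factors respectively. Transporting (\ref{eqn:frame}) by $W_2^\dag$ gives the required frame for $\tilde A^Q$ and $\tilde Y^Q$.

Take the direct sum over all $Q$. By (\ref{eqn:errors}), the total errors are $\lesssim\Lambda(\lfloor\sqrt n\rfloor)^2$ with an exponent independent of $c$. Choosing $c$ to be this exponent completes the induction.

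Each call makes at most $n$ recursive calls, in dimension at most $\sqrt n$. There are thus at most $n^{1+1/2+1/4+\cdots}=n^2$ calls at each depth, and the depth is $O(\log\log n)$. Each new family of slices passed to a call has at most $n^2$ members. In every use of Lemma~\ref{lem:flat}, the quantities $N$, $|Z|$, and $1/\zeta$ are polynomial in $n$. The total number of operations is therefore polynomial.
\end{proof}

To obtain property (iii) we must turn an approximate inclusion of algebras into an exact one. The following is an elementary, dimension-dependent case of Christensen's near-inclusion theorem~\cite{Christensen}.

\begin{lemma}\label{lem:incl}
Let $\B,\C\subseteq\M_n$ be $*$-algebras containing $\ONE$. Suppose that $\dist(X,\B)\le\omega\le1/(10n)$ for all $X\in\C$ with $\|X\|\le1$. Then $W\C W^\dag\subseteq\B$ for a unitary $W$ with $\|W-\ONE\|\le10n\omega$.
\end{lemma}
\begin{proof}
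Let $e^s_{uv}$ be matrix units for $\C$, where $s$ labels the simple components, and put $f^s_u=\pi_\B(e^s_{u1})$. The spectral projection $p_s\in\B$ of $f^s_1$ above $1/2$ satisfies $\|p_s-e^s_{11}\|\le2\omega$. The partial isometry $w_s$ in the polar decomposition of $p_se^s_{11}$ has initial projection $e^s_{11}$ and final projection $p_s$, and $\|w_s-e^s_{11}\|\le4\omega$.

Define $S=\sum_{s,u}f^s_uw_se^s_{1u}$. There are at most $n$ terms, each within $5\omega$ of $e^s_{uu}$, so $\|S-\ONE\|\le5n\omega\le1/2$. Also $Se^s_{uv}S^\dag=f^s_up_sf^{s\dag}_v\in\B$. Hence $S\C S^\dag\subseteq\B$, and in particular $SS^\dag\in\B$. The unitary $W=(SS^\dag)^{-1/2}S$ therefore conjugates $\C$ into $\B$, and $\|W-\ONE\|\le2\|S-\ONE\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Step 1, let $Z_1,\dots,Z_{n^2}$ be an orthonormal Hermitian eigenbasis of $L_A$, with eigenvalues $0=\lambda_1\le\dots\le\lambda_{n^2}$. Define
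\begin{align}\label{eqn:Y}
Y_j=(\lambda_j+\epsilon^2/n)^{-1/2}Z_j .
\end{align}
Then $\gamma(A,Y)\le n$. Put $\kappa=\eta/(30n)$, and apply Theorem~\ref{thm:commute} with $\beta=\kappa/(\epsilon\Lambda(n))$ and $\alpha=n/\beta$. This gives (i) with $D(n)=30n^2\Lambda(n)^2$, and also $|Y-\tilde Y|\le\kappa/\epsilon$.

Any matrix can be written as $X=\sum_jx_jY_j$, where
\begin{align*}
\sum_j|x_j|^2=\ell_A(X)^2+\frac{\epsilon^2}{n}\|X\|_2^2\le\big(\ell_A(X)+\epsilon\|X\|\big)^2 .
\end{align*}
Since $\sum_jx_j\tilde Y_j\in\B_U$, the Cauchy--Schwarz inequality gives (ii).

Finally, a contraction $X$ commuting with $A^\circ$ has $\ell_A(X)\le2\epsilon$. By (ii), $\dist(X,\B_U)\le3\kappa=\eta/(10n)$, and Lemma~\ref{lem:incl} gives (iii).
\end{proof}

Table~\ref{tab:1} collects the steps.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{ll}
\textbf{Step 1}: & (a) diagonalize $L_A$ and form $Y$ by Eq.~(\ref{eqn:Y})\\
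\hline
\textbf{Step 2}: & (b) rescale the two families and build the maps $T_e$\\
& (c) cut both tensor factors to get the $V_i$ of Eq.~(\ref{eqn:cover})\\
\hline
\textbf{Step 3}: & (d) apply Lemma~\ref{lem:flat} to the $V_iV_i^\dag$ to get the blocks $Q$\\
& (e) embed each block as in Eq.~(\ref{eqn:W})\\
\hline
\textbf{Step 4}: & (f) run Steps 2--4 on the smaller factor, stopping in dimension one\\
& (g) assemble $U$ from Eq.~(\ref{eqn:frame})
\end{tabular}
\end{ruledtabular}
\caption{Computing the frame of Theorem~\ref{thm:main}.\label{tab:1}}
\end{table}

\section{Applications}\label{sec:application}

\subsection{Finding the DFS Structure of an Imperfectly Known Channel}

The subsystems returned by Algorithm~1 are protected under the given channel itself. Let $\tilde K_k=\tilde A_{2k-1}+i\tilde A_{2k}$. For an observable $X\in\B_U$, the Heisenberg evolution satisfies $\E^*(X)-X=\sum_kK_k^\dag[X,K_k-\tilde K_k]$. Since $\sum_kK_k^\dag K_k=\ONE$,
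\begin{align*}
\|\E^*(X)-X\|\le2|A-\tilde A|\,\|X\|\le2D(n)\frac{\epsilon}{\eta}\|X\| .
\end{align*}
Conversely, suppose some unknown family $A^\circ$ within $\epsilon$ of the data has a DFS of dimension $m$ in its Wedderburn decomposition. By (iii), the simple algebra $\M_m$ embeds in some $\M_{m_i}$, so the output contains a subsystem with $m_i\ge m$.

If $A^\circ$ does have a spectral gap, the algorithm recovers its structure with nothing added. Let $\C$ be its commutant, and suppose that $\ell_{A^\circ}(X)\ge\Delta\dist(X,\C)$ for all $X$, where
\begin{align}\label{eqn:gap}
\Delta>2\big(D(n)/\eta+1\big)\epsilon .
\end{align}
Every nonzero $X\in\B_U$ has $\ell_{A^\circ}(X)\le2|A^\circ-\tilde A|\,\|X\|<\Delta\|X\|_2$, so it is not orthogonal to $\C$. Thus $\dim\B_U\le\dim\C$, and (iii) becomes the equality $\B_U=W\C W^\dag$. All the dimensions $(n_i,m_i)$ are then exactly those of $A^\circ$. For example, the collective-noise algebra studied in~\cite{Holbrook,WBJ} is generated by the total Pauli operators $S_x,S_y,S_z$. For this family $L_{A^\circ}$ has eigenvalues $4j(j+1)$ with integer $j$, so $\Delta=\sqrt8$ for any number of qubits.

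The exact problem of~\cite{WBJ} is a special case. Take $A^\circ=A$ and $\eta=1/(20n^{3/2})$, read $\Delta$ from the spectrum of $L_A$, and choose $\epsilon$ to satisfy (\ref{eqn:gap}). Every contraction in $\B_U$ is then within $2\eta\sqrt n=1/(10n)$ of $\A'=\ker L_A$. The construction in Lemma~\ref{lem:incl} gives a unitary that carries $\B_U$ exactly onto $\A'$.

\subsection{Searching for a Near-Optimal Approximate DFS}

We now consider the optimization problem of~\cite{WBJ,WBJ2}, with the entanglement infidelity as objective function. An encoding of logical dimension $m$ is an isometry $V:\CC^d\otimes\CC^m\to\CC^n$, where $d$ is arbitrary. The logical state evolves by
\begin{align*}
\rho\mapsto\Tr_1\!\big[V^\dag\,\E\big(V(\ONE_d/d\otimes\rho)V^\dag\big)\,V\big],
\end{align*}
so leakage out of the code counts as an error. The entanglement infidelity of this map is
\begin{align*}
J(V)=1-\frac1{dm^2}\sum_k\|\Tr_2(V^\dag K_kV)\|_2^2 .
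\end{align*}
Let $J_m$ be its global minimum over all $d$ and $V$. Because only one subsystem is needed, we can stop after Step 2, and the loss is polynomial.

\begin{theorem}\label{thm:adfs}
There are an absolute constant $C$ and a deterministic algorithm which, given the Kraus operators of a unital channel on $\CC^n$ and $m\le n$, finds in polynomially many operations an encoding $V$ of logical dimension $m$ with $J(V)\le n^CJ_m$.
\end{theorem}
\begin{proof}
Unitality gives $\sum_lA_l^2=\frac12\sum_k(K_k^\dag K_k+K_kK_k^\dag)=\ONE$. For any encoding $V$ and family $a$, it follows that
\begin{align*}
\ell_{A,a\otimes\ONE}(V)^2=dm-2\sum_l\Tr\!\big[a_l\Tr_2(V^\dag A_lV)\big]+m|a|^2 .
\end{align*}
The minimum is at $a_l=\Tr_2(V^\dag A_lV)/m$, and so
\begin{align}\label{eqn:J}
\min_a\ell_{A,a\otimes\ONE}(V)^2=dm\,J(V).
\end{align}

Let $Z_j$ and $\lambda_j$ be as in (\ref{eqn:Y}), and let $n^{c_0}$ be the bound in the second part of (\ref{eqn:cover}). Put $\omega=1/(4n^3)$ and $\beta=\omega n^{-c_0-1/2}$. For each $j=1,\dots,n^2$, the algorithm applies Theorem~\ref{thm:cover} to $Y=(Z_1,\dots,Z_j)/\beta$. It keeps the isometries with $m_i\ge m$ and restricts their second factor to any $m$-dimensional subspace. Among all these candidates it returns the one with the smallest $J$.

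To analyze it, let $V_0$ be an optimal encoding and put $\epsilon=\sqrt{nJ_m}$. For $r=1,\dots,m$, define $e_r=V_0(\ONE\otimes|r\rangle\langle1|)V_0^\dag$. By (\ref{eqn:J}) and Lemma~\ref{lem:tools}(a),
\begin{align*}
\ell_A(e_r)\le2\epsilon,\qquad \|e_r\|_2\le\sqrt n,\qquad e_r^\dag e_{r'}=\delta_{rr'}e_1 .
\end{align*}
Consider the run with the largest $j$ such that $\lambda_j\le(2\epsilon/\omega)^2$. In this run $\gamma(A,Y)\le2n\epsilon/(\omega\beta)\lesssim\epsilon$. Restricting the second factor does not increase the left side of (\ref{eqn:coverA}). Hence, by (\ref{eqn:J}), every candidate from this run has $J\lesssim\epsilon^2\lesssim J_m$. We only need to show that the run produces a candidate.

By the choice of $j$, the component of $e_r$ orthogonal to $Z_1,\dots,Z_j$ has Frobenius norm at most $\omega$. The remaining component is a combination of $Y_1,\dots,Y_j$ whose coefficient vector has norm at most $\beta\sqrt n$. So (\ref{eqn:cover}) gives, for each $i$, matrices $b_r$ on $\CC^{m_i}$ with
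\begin{align}\label{eqn:b}
\|e_rV_i-V_i(\ONE\otimes b_r)\|\le\omega+\beta\sqrt n\,n^{c_0}=2\omega .
\end{align}
The covering property gives $\sum_i\|e_1V_i\|_2^2\ge1/(2n^2)$, and the $V_i$ have at most $n^3$ columns in total. Some column $w=V_i(\psi\otimes u)$ therefore satisfies $\|e_1w\|^2\ge1/(2n^5)$.

Suppose that $m_i<m$ for this $i$. Then $\sum_rc_rb_ru=0$ for some unit vector $c\in\CC^m$, and (\ref{eqn:b}) gives
\begin{align*}
\|e_1w\|^2=\Big\|\sum_rc_re_rw\Big\|^2\le4\omega^2m\le\frac1{4n^5}.
\end{align*}
This is a contradiction, so $m_i\ge m$.
\end{proof}

The algorithm needs neither the value of $J_m$ nor a nearby symmetric channel, and it returns a perfect encoding whenever one exists. Its output can also serve as the initial point for the descent method of~\cite{WBJ}, which can only lower $J$. Since $J\le1$ always holds, the guarantee is informative when $J_m<n^{-C}$.

\section{Conclusion}

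We have shown that the Wedderburn structure of noise operators can be computed from inexact data, deterministically and with no condition on the input. One frame captures every symmetry that holds within the tolerance, with a loss of $n^{O(\log\log n)}$. For unital channels, the same construction finds an approximate DFS within a polynomial factor of the global optimum. We have not determined whether the loss for the full decomposition can also be made polynomial; the extra $\log\log n$ in the exponent comes from the square in Eq.~(\ref{eqn:rec}). It also remains to reduce the exponents, to analyze floating-point errors, and to treat those noiseless subsystems of non-unital channels that do not come from the commutant.

\begin{thebibliography}{99}
\bibitem{Zanardi} P. Zanardi and M. Rasetti, Phys. Rev. Lett. {\bf 79}, 3306 (1997).
\bibitem{Lidar} D. A. Lidar, I. L. Chuang, and K. B. Whaley, Phys. Rev. Lett. {\bf 81}, 2594 (1998).
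\bibitem{KLV} E. Knill, R. Laflamme, and L. Viola, Phys. Rev. Lett. {\bf 84}, 2525 (2000).
\bibitem{WBJ} X. Wang, M. Byrd, and K. Jacobs, \emph{Numerical method for finding decoherence-free subspaces and its applications}, Phys. Rev. A {\bf 87}, 012338 (2013); arXiv:1212.3839.
\bibitem{Holbrook} J. A. Holbrook, D. W. Kribs, and R. Laflamme, Quantum Inf. Process. {\bf 2}, 381 (2003).
\bibitem{Murota} K. Murota, Y. Kanno, M. Kojima, and S. Kojima, Japan J. Indust. Appl. Math. {\bf 27}, 125 (2010).
\bibitem{Babai} L. Babai, K. Friedl, and M. Stricker, \emph{Decomposition of $*$-closed algebras in polynomial time}, in Proc. ISSAC (1993).
\bibitem{ChoiKribs} M.-D. Choi and D. W. Kribs, Phys. Rev. Lett. {\bf 96}, 050501 (2006).
\bibitem{Knill} E. Knill, Phys. Rev. A {\bf 74}, 042301 (2006).
\bibitem{Guan} J. Guan, Y. Feng, and M. Ying, \emph{Decomposition of quantum Markov chains and its applications}, arXiv:1608.06024.
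\bibitem{WBJ2} X. Wang, M. Byrd, and K. Jacobs, \emph{Minimal noise subsystems}, Phys. Rev. Lett. {\bf 116}, 090404 (2016).
\bibitem{Maehara} T. Maehara and K. Murota, \emph{Algorithm for error-controlled simultaneous block-diagonalization of matrices}, SIAM J. Matrix Anal. Appl. {\bf 32}, 605 (2011).
\bibitem{Kitaev} A. Kitaev, \emph{Almost-idempotent quantum channels and approximate $C^*$-algebras}, arXiv:2405.02434.
\bibitem{LLR} H.-E. Li, L. Lin, and M. Ragone, \emph{Quantum Markov state models for metastable dynamics}, arXiv:2609.40214.
\bibitem{ALT} V. Alekseev, J. Liu, and A. Thom, \emph{Spectral gap, internality of relative commutants, and non-hyperlinear groups}, arXiv:2609.37761.
\bibitem{WangZhi} J. Wang and L. Zhi, \emph{An explicit polynomial counterexample to Connes' embedding conjecture}, arXiv:2610.01536.
\bibitem{XRK} X. Xu, M.-O. Renou, and I. Klep, \emph{Quantitative Tsirelson's theorems via approximate Schur's lemma and probabilistic Stampfli's theorems}, arXiv:2505.22309.
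\bibitem{Ioana} A. Ioana, \emph{Almost commuting matrices and stability for product groups}, arXiv:2108.09589.
\bibitem{KL} E. Knill and R. Laflamme, Phys. Rev. A {\bf 55}, 900 (1997).
\bibitem{MK} H. Maassen and B. K\"ummerer, \emph{Purification of quantum trajectories}, IMS Lecture Notes Monogr. Ser. {\bf 48}, 252 (2006).
\bibitem{PS} C. Pearcy and A. Shields, \emph{Almost commuting matrices}, J. Funct. Anal. {\bf 33}, 332 (1979).
\bibitem{Fan} K. Fan, Proc. Natl. Acad. Sci. USA {\bf 35}, 652 (1949).
\bibitem{Peterson} J. Peterson, \emph{$L^2$-rigidity in von Neumann algebras}, Invent. Math. {\bf 175}, 417 (2009).
\bibitem{Christensen} E. Christensen, \emph{Near inclusions of $C^*$-algebras}, Acta Math. {\bf 144}, 249 (1980).
\end{thebibliography}

\end{document}
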